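\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\tn}[1]{\lvert #1\rvert_{\mathbb T}}

\begin{document}
\title{The Optimal Sampling Rate for Unlimited Sampling\\ with Hysteresis and Folding Transients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A practical modulo converter has hysteresis, and each of its folds takes a positive time. For this encoder, Florescu, Krahmer and Bhandari proved that thresholding attains mean square error $O(T^3)$ when the sampling period $T$ is at most a constant times the hysteresis divided by the maximal input slope. We determine, up to constant factors, the largest period at which a bandlimited input can be recovered with uniform error of the order of the noise. It is the minimum of three explicit terms, governed by the amplitude, the noise and the hysteresis. Below this period, the error is at most five times the noise level, and noiseless recovery is exact. Above it, every method amplifies the noise by a large factor. In particular, transients rule out a sampling rate independent of the amplitude. Hysteresis is necessary, but an exponentially small amount suffices. Unless the noise is extremely small, the optimal order is attained by an explicit median algorithm that uses finitely many samples and needs no knowledge of the transient shape.
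\end{abstract}

\begin{IEEEkeywords}
Analog-to-digital conversion, modulo sampling, hysteresis, stable recovery, sampling lower bounds.
\end{IEEEkeywords}

\section{Introduction}

An analog-to-digital converter records only a bounded range of amplitudes. The Unlimited Sensing Framework \cite{BKR} avoids saturation by folding the input into that range before sampling and undoing the folds numerically. Florescu, Krahmer and Bhandari \cite{FKB} modeled two features of real folding circuits: a \emph{hysteresis} $h$ and a \emph{folding transient} of duration $\alpha$. We determine how fast the output of such a circuit must be sampled.

\subsection{Overview of Recovery with Hysteresis and Transients}

Let the input have bandwidth $\Omega$ and amplitude at most $\beta$. For a threshold $\lambda$, put $\lambda_h=\lambda-h/2$ and $h^*=\min\{h,2\lambda_h\}$. Theorem~2 of \cite{FKB} assumes
\begin{equation}\label{eq:old}
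2\alpha\le T\le \frac{h^*}{8e\,\Omega\beta}
\end{equation}
and bounds the noiseless mean square error by $O(T^3)$. Theorem~3 there allows noise up to $\lambda_h/8$, with $16e$ in place of $8e$. Its reconstruction retains the noise, and the folds add a mean square error $O(T)$. Condition \eqref{eq:old} places many samples between any two folds. The low-rate variant in \cite{FKB} still asks for at least one.

\subsection{The Need for a Sharp Sampling Condition}

For ideal folds, a period independent of $\beta$ gives errors of the order of the noise, provided the noise is small enough \cite{BKR}. One may hope for the same with transients. We show that this hope is false, but also that \eqref{eq:old} is far from necessary. Let $\eta$ be the noise level and put
\begin{equation}\label{eq:par}
\rho=\frac{\beta}{2\lambda_h},\qquad \kappa=\alpha\Omega\rho,\qquad
\Lambda=\log\frac{2\lambda_h}{\alpha\Omega\eta},\qquad H=\log\frac{16\beta}{h},\qquad \Phi(x)=\frac{x}{\log x}.
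\end{equation}
The critical sampling period is $T_*(\Lambda)$, where
\begin{equation}\label{eq:Tstar}
T_*(x)=\frac1\Omega\min\left\{\frac1{\sqrt\rho},\ \frac{\Phi(x)}{\rho},\ \frac1{\Phi(H)}\right\},\qquad e\le x\le\infty .
\end{equation}
We assume that $\kappa$ is at most a small constant. Such a condition is natural: \eqref{eq:old} implies $\kappa\le1/(16e)$, and a slope above $2\lambda_h/\alpha$ at an isolated fold drives the output beyond the threshold.

\subsection{Contributions}

\begin{itemize}
\item For $\max\{T,\alpha\}\le cT_*(\Lambda)$, the samples determine the input with uniform error at most $5\eta$ (Theorem~\ref{th:all}).
\item For fixed $\kappa$ and $T\ge4\alpha$, this period is optimal up to constant factors, in each of the three regimes of \eqref{eq:Tstar} (Theorem~\ref{th:low}).
\item For $\max\{T,\alpha\}\le cT_*(\log\frac1{\alpha\Omega})$, an explicit algorithm recovers the samples from a finite window, with error arbitrarily close to $\frac87\eta$ or smaller (Theorem~\ref{th:alg}).
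\end{itemize}
For fixed $h/\lambda$ and large $\rho$, the period \eqref{eq:Tstar} exceeds the bound in \eqref{eq:old} by a factor of order at least $\log\rho/\log\log\rho$. The factor grows to order $\sqrt\rho$ as $\eta\to0$. The dependence on $h$ is logarithmic instead of linear.

\subsection{Related Work}

Ideal modulo samples identify a finite-energy input at any rate above Nyquist \cite{BK,RO}, and \cite{AME} treats more general nonlinearities. Difference-based guarantees for ideal folds were tightened in \cite{Yan}. Romero and Shafkulovska \cite{RS} showed that ideal folded sampling is unstable without an a priori bound and stable under an energy bound.

For encoders with transients, \cite{FB} uses more general thresholding filters. The closest later work is by Beckmann and Jeschke \cite{BJ1,BJ2}. They allow general transient shapes, prove identifiability with minimal oversampling, and give a matching pursuit algorithm with recovery guarantees. The identifiability argument of \cite{BJ1} concerns exact data and uses the fold-free tails of the signal. Our bounds concern noisy data and are uniform over all inputs of given amplitude, whatever their energy or duration. Theorem~\ref{th:low} shows that such bounds fail near the Nyquist rate. To our knowledge, it is the first lower bound on the rate caused by transients.

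Several of our tools have precedents. Finite differences of modulo data come from \cite{BKR}, and starting from a quiet tail comes from \cite{RO}. Step doubling is familiar from phase estimation \cite{Kit}. Lemma~\ref{lem:res} follows the usual division by rational slopes in counting integer points near a curve \cite{Hux}.

\subsection{Notation}

Let $\cB$ be the class of entire functions of exponential type at most $\Omega$ that are real and bounded by $\beta$ on $\R$. Let $\cP=\cB\cap L^2(\R)$ be its Paley--Wiener subclass. We assume $\beta\ge2\lambda$, so $\rho\ge1$. We use Bernstein's inequality \cite{Boas}: a bounded function of type $\omega$ satisfies $\|f'\|_\infty\le\omega\|f\|_\infty$.

We write $\mathscr M(x)\in[-\frac12,\frac12)$ for the residue of $x$ modulo $1$, $\tn{x}=|\mathscr M(x)|$, $x^+=\max\{x,0\}$, and $\Delta_pf[k]=f[k+p]-f[k]$. The letter $c$ denotes a sufficiently small absolute constant. The letter $C$ denotes absolute constants that may change from line to line.

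\subsection{Organization of the Paper}

Section~\ref{sec:model} presents the encoder and the recovery guarantees, and Section~\ref{sec:low} the lower bound. The longer proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:concl} lists what remains open.

\section{Modulo with Hysteresis and Transients}\label{sec:model}

\subsection{The Generalized Modulo Encoder}

We write the encoder of \cite[Definition~1]{FKB} in terms of a fold counter.

\begin{definition}[Encoder]
Let $0<h<2\lambda$ and $\alpha>0$. A \emph{counter} for $g\in\cB$ is an integer-valued, right-continuous step function $q$ with $|g-2\lambda_hq|<\lambda$. It jumps, by $s=\pm1$, exactly at the \emph{folds}, which are the times $\tau$ with $g(\tau)-2\lambda_hq(\tau^-)=s\lambda$. For $g\in\cP$ we take $q=0$ near $-\infty$. The input and output samples are
\[
\gamma[k]=g(kT),\qquad y[k]=\gamma[k]-\frac{2\lambda_h}{\alpha}\int_{kT-\alpha}^{kT}q(t)\,dt .
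\]
The data is a sequence $y_\eta$ with $\|y_\eta-y\|_\infty\le\eta$.
\end{definition}

A sample $k$ is \emph{transient} if a fold lies in $(kT-\alpha,kT]$, and \emph{regular} otherwise. At a regular sample, $y[k]\equiv\gamma[k]$ modulo $2\lambda_h$. The recovery guarantees assume, for a value of $x$ specified in each case, that
\begin{equation}\label{eq:cond}
\kappa\le c,\qquad \eta\le2c\lambda_h,\qquad \max\{T,\alpha\}\le cT_*(x).
\end{equation}

Theorems are stated in physical units. In the lemmas, the algorithm and all proofs we rescale so that $T=1$ and $2\lambda_h=1$, and we write
\[
\omega=T\Omega,\qquad L=1/\omega,\qquad a=\alpha/T,\qquad M=\omega\rho .
\]
Then $|g|\le\rho$, $|g'|\le M$, $|g''|\le M/L$ and $\kappa=aM$. Condition \eqref{eq:cond} gives
\begin{equation}\label{eq:norm}
L\ge1/c,\qquad M/L\le c^2,\qquad M\le c\,\Phi(x),\qquad (1+a)\Phi(H)\le2cL .
\end{equation}

\subsection{Counting the Transient Samples}

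Since $M$ may be large, there can be many folds between two samples. We show that most samples are nevertheless regular.

\begin{lem}[Interpolation]\label{lem:int}
Let $f$ be real, bounded and of type at most $\omega$. Suppose that $|f|\le\epsilon$ at $n\ge1$ points that are $s$-separated and lie within distance $R$ of $t$. Then
\[
|f(t)|\le\epsilon\,\frac{(2R/s)^{n-1}}{(n-1)!}+\|f\|_\infty\frac{(\omega R)^n}{n!}.
\]
\end{lem}
\begin{proof}
Use Lagrange interpolation with remainder. The $i$th basis polynomial is at most $(R/s)^{n-1}/((i-1)!\,(n-i)!)$ in modulus at $t$, and $|f^{(n)}|\le\omega^n\|f\|_\infty$.
\end{proof}

Put $\delta=1/20$ and $\sigma=\delta/20$. A \emph{block} is a set of $B$ consecutive integers, where $b_0L\le B\le L/2$. In the next two lemmas $c$ depends on $b_0>0$. Only two absolute values of $b_0$ will be used. Note that $a\le B$ by \eqref{eq:norm}.

\begin{lem}[Small Slopes]\label{lem:slow}
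Assume \eqref{eq:cond} and let $g\in\cB$. Every block contains at most $\delta B$ transient samples $k$ with $|g'(k)|\le\sigma$.
\end{lem}
\begin{proof}
The folds responsible lie in an interval $J$ of length $2B\le L$. They satisfy $|g'(\tau)|\le\sigma+\kappa/L\le2\sigma$.

Let $m$ be the number of pairs of consecutive folds in $J$ with opposite signs. Across each such pair $g$ changes by $h$, and the directions of these changes alternate. Hence $g'$ has at least $m-1$ zeros in $J$. If $m\ge2$, Lemma~\ref{lem:int} gives $|g'|\le M/(m-1)!$ on $J$, so $h\le\rho/(m-1)!$. Thus $m\le C\Phi(H)$.

Put $v=\min\{M,3\sigma\}$. Since $|g''|\le c^2$, we have $|g'|\le v$ for a time $1/v$ after a responsible fold. The next fold therefore has the opposite sign or comes at least $1/v$ later. So there are at most $1+m+2Bv$ responsible folds. Each affects at most $1+a$ samples, and $(1+a)v\le3\sigma+\kappa$. By \eqref{eq:norm}, the total is at most $CcL+8\sigma B\le\delta B$.
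\end{proof}

The key estimate, proved in Section~\ref{sec:proofs}, handles the remaining slopes.

\begin{lem}[Samples Near a Threshold]\label{lem:res}
Assume \eqref{eq:cond}, and let $0<r\le\sqrt c$ satisfy $x\le4\log(L/r)$. For $g\in\cB$ and $\xi\in\R$, every block contains at most $\delta B$ indices $k$ with
\[
\tn{g(k)-\xi}\le r\qquad\text{and}\qquad|g'(k)|>\sigma/2 .
\]
\end{lem}

At a transient sample, $g(k)$ is within $\kappa$ of $\pm\lambda+\Z$. Put
\[
\Lambda_0=\log\frac1{\alpha\Omega}.
\]
Then $\Lambda_0=\log(ML/\kappa)\le2\log(L/\kappa)$. Apply Lemma~\ref{lem:slow}, and Lemma~\ref{lem:res} with $r=\kappa$ and $\xi=\pm\lambda$. Under \eqref{eq:cond} with $x=\Lambda_0$, we obtain that
\begin{equation}\label{eq:few}
\text{every block contains at most $3\delta B<B/6$ transient samples.}
\end{equation}

\subsection{Reconstruction via Median Refinement}

Fix a real function $\varphi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and which satisfies $|\varphi(t)|+|\varphi'(t)|\le Ce^{-\sqrt{|t|}}$. A Gevrey cutoff provides one. Given a tolerance $0<\epsilon\le c$, put $\phi[k]=\omega\varphi(\omega k)$ for $|k|\le S_\phi=CL\log^2(\rho/\epsilon)$, and $\phi[k]=0$ otherwise.

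Call a sequence $f$ \emph{admissible} if it samples a function of type at most $\omega$ bounded by $4\rho$. By Poisson summation, the untruncated filter reproduces such sequences. Hence, for an absolute $C_0\ge1$ and all admissible $f$,
\begin{equation}\label{eq:phi}
\|\phi\|_1\le C_0,\qquad\|\Delta_1\phi\|_1\le C_0\omega,\qquad\|\phi*f-f\|_\infty\le\epsilon .
\end{equation}
Choose an odd $B$ between $L/(16C_0)$ and $L/(8C_0)$. The \emph{refinement} of a sequence $v$ against data $u$ is
\[
\mathsf R_uv[k]=(\phi*v)[k]+\operatorname*{median}_{k\le j<k+B}\mathscr M\bigl(u[j]-(\phi*v)[j]\bigr).
\]

\begin{lem}[Refinement]\label{lem:ref}
Let $f$ be admissible, and suppose that $\tn{u[j]-f[j]}\le\nu$ on more than half of every block. If $\|v-f\|_\infty\le E$ and $C_0E+\epsilon+\nu<\frac12$, then $\|\mathsf R_uv-f\|_\infty\le E/8+\nu+2\epsilon$.
\end{lem}
\begin{proof}
Put $d=f-\phi*v=\phi*(f-v)+(f-\phi*f)$. By \eqref{eq:phi}, $|d|\le C_0E+\epsilon$, and $d$ varies by at most $E/8+2\epsilon$ on a block. More than half of the entries in the median are within $\nu$ of $d[j]$, hence within $E/8+2\epsilon+\nu$ of $d[k]$. The same then holds for the median.
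\end{proof}

\begin{algo}[Recovery]\label{alg}
Put $E_0=1/(100C_0)$ and $J=\lceil\log_2(2\rho/E_0)\rceil$.
\begin{enumerate}
\item Set $U_1=0$. For $p=1,2,4,\dots,2^{J-2}$, compute $U_{2p}=\mathsf R_{\Delta_{2p}^2y_\eta}\bigl(U_p+2U_p[\cdot+p]+U_p[\cdot+2p]\bigr)$.
\item Set $D_1=-\sum_{j=0}^{J-1}2^{-j-1}U_{2^j}$. For $p\ge2$ and $p'=\lfloor p/2\rfloor$, compute $D_p=\mathsf R_{\Delta_py_\eta}\bigl(D_{p'}+D_{p-p'}[\cdot+p']\bigr)$.
\item Set $v[0]=0$, and $v[k]=D_k[0]$, $v[-k]=-D_k[-k]$ for $k>0$. Find $\xi\in[0,1)$ with $\tn{y_\eta[k]-v[k]-\xi}\le3E_0$ for more than half of the indices $0\le k<B$.
\item Apply $\mathsf R_{y_\eta}$ to $v+\xi$ a total of $\lceil\log(1/\epsilon)\rceil$ times, and output the result $\widetilde\gamma$.
\end{enumerate}
\end{algo}

\begin{theo}[Recovery from a Finite Window]\label{th:alg}
Assume \eqref{eq:cond} with $x=\Lambda_0$. Let $g\in\cB$ and $0<\epsilon\le2c\lambda_h$. For some $n\in\Z$, the output of Algorithm~\ref{alg} satisfies
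\[
\|\widetilde\gamma+2\lambda_hn-\gamma\|_\infty\le\tfrac87\eta+3\epsilon .
\]
This remains true if the transient samples are replaced by arbitrary values. The values $\widetilde\gamma[0],\dots,\widetilde\gamma[K]$ depend only on the samples with indices in $[-W,K+W]$, where
\[
W=C\rho+\frac{C}{T\Omega}\log^3\!\Bigl(\bigl(K+\tfrac1{T\Omega}\bigr)\tfrac\beta\epsilon\Bigr).
\]
\end{theo}

\subsection{Recovery at Every Noise Level}

When the noise is very small, the values on the transients carry enough information to permit a lower rate. Define the worst-case ambiguity
\[
\Err=\sup\bigl\{\|g_1-g_2\|_\infty:\ g_1,g_2\in\cP,\ \|y_1-y_2\|_\infty\le2\eta\bigr\},
\]
where $y_i$ denotes the output samples of $g_i$. Any signal in $\cP$ consistent with the data has error at most $\Err$. No method has worst-case error below $\Err/2$, since $(y_1+y_2)/2$ is possible data for both signals. Inputs of amplitude $\eta$ show that $\Err\ge2\eta$.

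\begin{theo}[Sufficient Sampling Period]\label{th:all}
If \eqref{eq:cond} holds with $x=\Lambda$, then $\Err\le5\eta$. This includes $\eta=0$, with $\Lambda=\infty$.
\end{theo}

If $\eta\ge2\lambda_h(\alpha\Omega)^p$ for a fixed $p$, then $\Lambda\le(p+1)\Lambda_0$. Algorithm~\ref{alg} then works at periods of the same order.

We have not optimized $c$. The next statement covers the whole range of \cite{FKB} with explicit constants.

\begin{prop}\label{prop:old}
If \eqref{eq:old} holds and $\eta\le\lambda_h/8$, then $\Err\le2.2\,\eta$.
\end{prop}
\begin{proof}
Here $\omega\le M\le1/(8e)$. Folds are at least $h^*/M>21$ apart, and each affects at most one sample. So consecutive samples that are regular for both signals are at most $3$ apart. At these samples $d=g_1-g_2$ is within $2\eta\le\frac18$ of an integer, and between them it changes by at most $6M<0.28$. The integer is therefore constant, and it is $0$ because $d$ decays. Bernstein's inequality gives $\|d\|_\infty\le2\eta+\frac32\omega\|d\|_\infty$.
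\end{proof}

\section{The Limits of Sampling at Low Rates}\label{sec:low}

\begin{theo}[Necessary Sampling Period]\label{th:low}
For all $A\ge1$ and $\kappa_0>0$ there is $C_*=C_*(A,\kappa_0)$ with the following property. If $\kappa_0\le\kappa\le c$, $0<A\eta\le2c\lambda_h$ and
\[
\max\{4\alpha,\ C_*T_*(\Lambda)\}\le T\le\pi/\Omega,
\]
then $\Err\ge A\eta$.
\end{theo}

Two mechanisms are responsible. If the input rises by one folding step per sample, all samples meet the sawtooth output at the same phase. A small bump can then move them onto either side of a tooth, and the two choices give nearly the same data. This produces the first two terms of \eqref{eq:Tstar}. If $h$ is tiny, an input hovering at the threshold can trigger transients that imitate a smooth signal. This produces the third term.

In particular, $T_*\to0$ as $h\to0$, so hysteresis is necessary for stable recovery with $T\ge4\alpha$. On the other hand, the third term costs only a constant factor as long as $h\ge\beta e^{-\sqrt\rho}$.

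\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:res}}

Put $N=\max\{M,1\}$. By \eqref{eq:norm}, $L/N\ge1/c$. Moreover,
\begin{equation}\label{eq:N}
N\log(2N)\le c'\log(L/r),\qquad c'=\max\{4c,\,1/\log(1/c)\}.
\end{equation}
For $M\le1$ this follows from $L\ge1/c$. For $M>1$ it follows from $M\le c\Phi(x)$, which gives $M\log(2M)\le cx$.

Let $Q=28/\delta$, which is an integer, and $b=\lfloor\sqrt{L/(QN)}\rfloor$. For small $c$ we have $b\ge Q$ and $r\le1/Q$. Cut the block into pieces of $b$ consecutive integers, discarding fewer than $b$ integers. Call a piece \emph{crowded} if it contains more than $\delta b/2$ of the indices being counted.

\emph{Step 1: Crowded pieces have nearly rational slope.} We claim that the convex hull of a crowded piece contains a point $t$ with
\begin{equation}\label{eq:mark}
\tn{Q!\,g'(t)}\le Q!\,\epsilon,\qquad |g'(t)|\ge\sigma/4,\qquad\text{where }\epsilon=\min\{2r,1/b\}.
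\end{equation}
The second inequality holds on the whole hull, since $g'$ varies there by at most $bN/L\le\sigma/4$.

A crowded piece contains two counted indices at some distance $j\le Q$. The mean value theorem gives a point with $\tn{jg'(t)}\le2r$. This proves the claim if $\epsilon=2r$.

Otherwise let $v$ be the slope at the first point of the piece. On the piece, $g$ is within $1/Q$ of its tangent at that point. By Dirichlet's theorem, there is a reduced fraction $i/j$ with $j\le b$ and $|v-i/j|\le1/(jb)$. On any $j$ consecutive integers of the piece, the values of $g$ modulo $1$ lie within $2/Q$ of distinct points of a translate of $j^{-1}\Z$. At most $6j/Q+1$ of these integers are counted. So the piece contains at most $12b/Q+2b/j$ counted indices. Since it is crowded, $j\le Q$, and the claim follows.

\emph{Step 2: There are few crowded pieces.} Mark one point satisfying \eqref{eq:mark} in each crowded piece. Let $s=L/(K_1N)$, with a constant $K_1$ chosen below. For small $c$ we have $b\le s$ and $Q!\,\epsilon\le\frac14$. Let $t_1<\dots<t_m$ be a maximal $s$-separated set of marked points. Put $n=\lceil100N/\sigma\rceil$. We claim that $m\le2Q!\,N+2n$.

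Suppose not. The total variation of $Q!\,g'$ over the block is at most $Q!\,N$. Hence the integer nearest to $Q!\,g'(t_i)$ changes for at most $2Q!\,N$ consecutive pairs. For each of at least $2n$ other pairs, the mean value theorem gives an intermediate point with $|g''|\le2\epsilon/s$. Every second one of these gives $n$ points that are $s$-separated. With $R=20NL/\sigma$, Lemma~\ref{lem:int} yields
\[
R\,|g''(t)|\le\epsilon\Bigl(\frac{40K_1N^2}{\sigma}\Bigr)^{n}+N\frac{(20N/\sigma)^{n+1}}{n!},\qquad t_1\le t\le t_1+R .
\]
The second term is at most $(20N^2/\sigma)(e/5)^n\le\sigma/16$. Also $\epsilon^3\le2r/b^2\le8QNr/L$. By \eqref{eq:N}, the first term is therefore at most $\sigma/16$ when $c$ is small in terms of $K_1$. So $|g'|\ge\sigma/8$ on $[t_1,t_1+R]$. Then $g$ changes by at least $2.5NL>2\rho$, a contradiction.

Thus $m\le CN$, with $C$ independent of $K_1$. The crowded pieces lie within $2s$ of the points $t_i$, so they contain at most $5ms\le5CL/K_1$ integers. Choose $K_1$ to make this at most $\delta B/4$. The other pieces contribute at most $\delta B/2$, and the discarded integers at most $b\le\delta B/4$. \qed

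\subsection{Proof of Theorem~\ref{th:alg}}

For small $c$ we have $4\eta+2\epsilon\le E_0/2$. The sequences $\Delta_p\gamma$ and $\Delta_p^2\gamma$ are admissible. A difference of order at most two involves at most three samples. By \eqref{eq:few}, on more than half of every block these samples are all regular. There the difference of $y_\eta$ agrees with that of $\gamma$ modulo $1$, up to $4\eta$. Lemma~\ref{lem:ref} therefore applies whenever the current error is at most $8E_0$. It turns an error of $4E_0$ into one of at most $E_0$.

We have $\|\Delta_1^2\gamma\|_\infty\le c^2\le E_0$ and
\[
\Delta_{2p}^2\gamma=\Delta_p^2\gamma+2\Delta_p^2\gamma[\cdot+p]+\Delta_p^2\gamma[\cdot+2p].
\]
By induction, $\|U_p-\Delta_p^2\gamma\|_\infty\le E_0$ for all $p$ in step~1. Iterating the identity $\Delta_{2p}=2\Delta_p+\Delta_p^2$ gives
\[
\Delta_1\gamma=2^{-J}\Delta_{2^J}\gamma-\sum_{j=0}^{J-1}2^{-j-1}\Delta_{2^j}^2\gamma .
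\]
Hence $\|D_1-\Delta_1\gamma\|_\infty\le2E_0$. By induction, $\|D_p-\Delta_p\gamma\|_\infty\le2E_0$ for all $p$.

So $v$ is within $2E_0$ of $\gamma-\gamma[0]$. The fractional part of $\gamma[0]$ is a valid choice of $\xi$. Any valid $\xi$ satisfies $\tn{\xi-\gamma[0]}\le6E_0$, because one of the indices supporting it is regular. Thus $v+\xi$ is within $8E_0$ of $\gamma-n$ for an integer $n$ with $|n|\le\rho+2$, and $\gamma-n$ is admissible. Each iteration of step~4 replaces the error bound $E$ by $E/8+\eta+2\epsilon$. This gives the stated bound. No value at a transient sample was used in the argument.

Finally, each refinement enlarges the range of dependence by at most $S_\phi+B$. The steps in $U_p$ are at most $C\rho$, and the recursion for $D_p$ has depth $\lceil\log_2p\rceil$. The outputs $0,\dots,K$ thus pass through $O(\log((K+L)\rho/\epsilon))$ nested refinements, which gives $W$. \qed

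\subsection{Proof of Theorem~\ref{th:all}}

The case $\eta=0$ follows by letting $\eta\downarrow0$, so let $\eta>0$. Let $g_1,g_2\in\cP$ satisfy $\|y_1-y_2\|_\infty\le2\eta$, and put $d=g_1-g_2$.

Suppose first that $\eta\ge\alpha\Omega$. Then $\Lambda\le2\Lambda_0$, so after halving $c$ we may apply Theorem~\ref{th:alg} to the data $(y_1+y_2)/2$. Since $d$ decays, the two integer offsets agree. Letting $\epsilon\to0$ gives $|d(k)|\le\frac{16}7\eta$ for all $k$. Then $\|d\|_\infty\le\frac{16}7\eta+\frac\omega2\|d\|_\infty$, which suffices.

Now let $\eta<\alpha\Omega$ and put $r=\sqrt\eta$. Then $\Lambda\le4\log(1/r)$, so Lemma~\ref{lem:res} applies. Also $\rho\eta\le\kappa$. Assume, for a contradiction, that $\|d\|_\infty>5\eta$.

\emph{Step 1: An interval on which $d$ is small and nearly constant.} Put $\Gamma=40e^{22}$, $n=\lceil2\log(1/\eta)\rceil$, $R=enL/\Gamma$ and
\[
\mu(t)=\Bigl(\frac{\sin(\Gamma\omega t/n)}{\Gamma\omega t/n}\Bigr)^n .
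\]
The function $s\mapsto\|d\,\mu(\cdot-s)\|_\infty$ is continuous, is at least $|d(s)|$, and tends to $0$ as $s\to-\infty$. Let $t_0$ be the first point at which it equals $5\eta$. Then $|d|\le5\eta$ on $(-\infty,t_0]$.

Put $F=d\,\mu(\cdot-t_0)$. For $|t-t_0|\ge R$ we have $|F(t)|\le2\rho e^{-n}\le\eta$. So $|F|$ attains its maximum $5\eta$ at a point $t^*$ with $|t^*-t_0|<R$. Let $E=|d(t^*)|$, so that $E\ge5\eta$. Apply Lemma~\ref{lem:int} to $m=\lceil n/20\rceil$ points of $[t_0-R,t_0]$ with spacing $R/m$. This gives
\[
E\le5\eta(4e)^m+2\rho\Bigl(\frac{2e\omega R}{m}\Bigr)^m\le C\eta^{3/4}+2\rho e^{-n}\le r/4 .
\]

Let $I$ be the interval with center $t^*$ and radius $L/(100\Gamma)$. Since $F$ has type at most $2\Gamma\omega$, it differs from $F(t^*)$ by at most $|F(t^*)|/50$ on $I$. On $I-t_0$ the argument of the sine is at most $3$ in modulus, so $|\mu'/\mu|\le8\Gamma\omega$ there. Consequently
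\begin{equation}\label{eq:flat}
E/2\le|d|\le2E\le r/2,\qquad|d'|\le22\Gamma\omega E\le\sigma/4\qquad\text{on }I .
\end{equation}

\emph{Step 2: A sample that contradicts \eqref{eq:flat}.} Take a block of $B=\lfloor L/(100\Gamma)\rfloor$ integers in the right half of $I$. Apply Lemma~\ref{lem:slow} to $g_1$ and $g_2$. Apply Lemma~\ref{lem:res} to $g_1$ and $g_1(\cdot-a)$, with $\xi=\pm\lambda$. Since $6\delta<1$, some $k$ in the block avoids all six exceptional sets. Note that $[k-a,k]\subset I$.

If $k$ is regular for both signals, then $\tn{d(k)}\le2\eta<E/2$, contradicting \eqref{eq:flat}.

Otherwise $|g_i'(k)|>\sigma$ for some $i$. Then $g_1'$ and $g_2'$ exceed $\sigma/2$ in modulus on $[k-a,k]$ and have the same sign, say positive. By the choice of $k$ and \eqref{eq:flat}, all four values $g_i(k)$, $g_i(k-a)$ are more than $r/2$ away from $\lambda+\Z$. Each signal has at most one fold in $(k-a,k]$, and that fold is upward. If $g_i$ folds at $\tau_i=k-a\theta_i$, then
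\[
y_i[k]=g_i(k)-q_i(k-a)-\theta_i,\qquad\min\{\theta_i,1-\theta_i\}\ge\frac{r}{2\kappa}\ge r .
\]
If only $g_i$ folds, we get $\tn{\theta_i}\le|d(k)|+2\eta<r$, a contradiction.

If both fold, then $g_1(\tau_1)-g_2(\tau_2)=q_1(k-a)-q_2(k-a)$ is an integer of modulus at most $\kappa+r/2$, hence zero. So $|\theta_1-\theta_2|\le|d(k)|+2\eta$, and
\[
|d(\tau_1)|=|g_2(\tau_2)-g_2(\tau_1)|\le\kappa|\theta_1-\theta_2|\le\kappa(2E+2\eta)<E/2 .
\]
This again contradicts \eqref{eq:flat}. \qed

\subsection{Proof of Theorem~\ref{th:low}}

We have $L\ge1/\pi$ and $a\le1/4$. According to which term attains the minimum in \eqref{eq:Tstar}, one of the following holds:
\[
\text{(I) } M\ge C_*\Phi(\Lambda),\qquad
\text{(II) } M\ge C_*^2L,\qquad
\text{(III) } \Phi(H)\ge\max\{C_*L,\sqrt\rho\}.
\]
Throughout, $C_*$ is large in terms of $A$ and $\kappa_0$. We use the even function
\[
w(x)=\frac{6(x-\sin x)}{x^3}=3\int_0^1(1-u)^2\cos(xu)\,du .
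\]
It has type $1$, $w(0)=1$ and $\int_\R w=3\pi$. Its derivative is $-6(2x+x\cos x-3\sin x)/x^4$. This is negative for $x>0$, because $x-3\sin x/(2+\cos x)$ has derivative $(1-\cos x)^2/(2+\cos x)^2$. Up to absolute factors,
\[
w(x)\asymp(1+x^2)^{-1},\qquad-w'(x)\asymp x(1+x^2)^{-2}\qquad(x>0).
\]
For complex $z$, we have $|1-w(z)|\le|z|^2/8$ if $|z|\le1$, and $|w(z)|\le C_w(1+|z|)^{-2}$ if $|\operatorname{Im}z|\le1$, with an absolute $C_w\ge1$.

The perturbation will be the bump
\[
\zeta(t)=A\eta\,w(\omega t/4)^2 .
\]
It has type $\omega/2$ and satisfies $|\zeta'|\le C\omega\zeta$. Fix $\ell=\ell(A)\ge1$ such that $\zeta(t)\le\eta/2$ for $|t|\ge\ell L$.

\medskip\noindent\textbf{Case (III).}
Call the integers $|k|\le\ell L$ nodes. Let $n$ be their number and put $X=2nL$. For each node, let $I_k=[k-a\zeta(k),k+\frac14]$, with center $m_k$ and half-length $r_k\le\frac14$. Define
\[
F(t)=\prod_{k}\Bigl(1-\frac{w((t-m_k)/X)}{w(r_k/X)}\Bigr),\qquad g_2=\lambda(1-F),\qquad g_1=g_2-\zeta .
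\]
Each factor lies in $(-1,1)$ and is nonpositive exactly on $I_k$. Hence $0<g_2<2\lambda$, and $g_2\ge\lambda$ exactly on $\bigcup_kI_k$. Since $F$ has type at most $\omega/2$ and $1-F=O(t^{-2})$, both signals lie in $\cP$. Also $\|g_1-g_2\|_\infty=A\eta$.

For a node $k$, the point $k+\frac12$ is at distance at least $\frac14$ from every $I_j$. So $F(k+\frac12)\ge(CX^2)^{-n}$. By (III), $H$ is large, $n\le(2\ell+\pi)\Phi(H)/C_*$, $X\le H^2$ and $\rho\le H^2$. Therefore
\[
n\log(CX^2)\le H/2\le H-\log(32\rho)\le\log(\lambda/h).
\]
It follows that $\lambda<1$ and $g_1(k+\frac12)\le g_2(k+\frac12)\le\lambda-h$. Both counters thus take values in $\{0,1\}$ and vanish outside the intervals $[k-a\zeta(k),k+\frac12)$.

At a node, $q_2=1$ on $[k-a\zeta(k),k]$, so $y_2[k]=g_2(k)-\zeta(k)$. On that interval $g_2(t)\le\lambda+\kappa\zeta(k)<\lambda+\zeta(t)$, so $g_1$ does not fold there. Hence $y_1[k]=g_1(k)=y_2[k]$. At every other integer, $|y_1[k]-y_2[k]|=\zeta(k)\le\eta/2$. This settles Case (III).

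\medskip\noindent\textbf{Cases (I) and (II).}
Here $M$ is large and $a=\kappa/M$. Put
\[
m=\lfloor M/1000\rfloor,\qquad X=6mL,\qquad R=L\sqrt M,\qquad S(t)=w(t/X).
\]

\emph{Step 1: A ramp of slope one.} We construct $G$ of type at most $\omega/2$ such that, with $P(t)=G(0)+t-G(t)$:
\begin{enumerate}
\item[(G1)] $|G|\le0.7\rho$, \ $S/2\le G'\le4S$, \ $G(-\infty)\in[\lambda-1,\lambda)$, and $G(0)\in\lambda+\Z$;
\item[(G2)] $|P|,|P'|\le1/M$ on $[-R-1,R+1]$;
\item[(G3)] $P(k)\ge-a\eta/100$ for integers $|k|\le R$, and $|P(k)|\le a\eta/100$ for integers $|k|\le\ell L$.
\end{enumerate}
Define $\chi$ by
\[
1-\chi=(1-S)\sum_{j<m}\binom{2m}{j}S^j(1-S)^{2m-j}.
\]
It has type at most $\omega/2$. On $\R$ the sum is a binomial probability, which lies in $[1-2S,1]$ by Markov's inequality. Hence $S\le\chi\le3S$ and $\int\chi\le9\pi X\le0.17\rho$. For complex $|z|\le X$,
\[
|1-\chi(z)|\le(8|1-S(z)|)^m\le|z/X|^{2m}.
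\]
Let $G_0$ be the primitive of $\chi$ with $G_0(0)\in\lambda+\Z$ and $G_0(-\infty)\in[\lambda-1,\lambda)$. Then $|G_0|\le0.67\rho$. The function $P_0(z)=\int_0^z(1-\chi)$ satisfies $|P_0(z)|\le X|z/X|^{2m}$ for $|z|\le X$. On $[-R-1,R+1]$ we have $|t/X|\le M^{-1/3}$, so
\begin{equation}\label{eq:P0}
|P_0|\le\rho M^{-2m/3},\qquad|P_0'|\le M^{-2m/3}.
\end{equation}

In Case (I), $M\log M\ge C_*\Lambda/2$, while $\rho\le e^\Lambda$ and $a\eta\ge e^{-\Lambda}/\pi$. So \eqref{eq:P0} gives $|P_0|\le a\eta/100$ on $[-R-1,R+1]$, and we take $G=G_0$.

In Case (II), $\rho\le M^2$, and we correct $G_0$ by interpolation. Let $n=\lceil\ell L\rceil+1$, so that $2n\le m$. Take the $2n$ nodes $-n+1,\dots,n$, and let $V$ be the monic polynomial with these zeros. Put $\vartheta=1/(12C_w)$ and $r_0=\vartheta X$. The nodes and $[-R-1,R+1]$ lie in $[-r_0/2,r_0/2]$.

On $|z|\le r_0$, the function $f=P_0/S^m$ is analytic and bounded by $D=X(2\vartheta^2)^m$. By Cauchy's formula, its divided differences of order $j$ on $[-r_0/2,r_0/2]$ are at most $2D(2/r_0)^j$ in modulus. Let $\Pi$ be the polynomial interpolating $f$ at the nodes, and put
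\[
Y=S^m\bigl(\Pi-2D(2/r_0)^{2n}V\bigr),\qquad G=G_0+Y .
\]
The interpolation remainder formula gives
\[
P_0(t)-Y(t)=S(t)^mV(t)\bigl(f[-n+1,\dots,n,t]+2D(2/r_0)^{2n}\bigr).
\]
In particular $Y(0)=0$, so the left side is $P(t)$. It vanishes at the nodes. It is nonnegative at the other integers of $[-R,R]$, where $V>0$. This proves (G3).

Newton's form of $\Pi$ gives, for $|\operatorname{Im}z|\le X$,
\[
|Y(z)|\le2D(m+1)(1+2|z|/r_0)^m|S(z)|^m\le2X(m+1)\,3^{-m}(1+|z|/X)^{-m}.
\]
Since $X\le M^2$, Cauchy's estimate yields $|Y|+|Y'|\le2^{-m}S$ on $\R$. Also $Y$ has type at most $\omega/6$. Together with \eqref{eq:P0}, this proves (G1) and (G2).

\emph{Step 2: Two signals with nearly equal outputs.} Put
\[
g_1=G-\zeta,\qquad g_2=G+\frac{a}{1-a}\,\zeta .
\]
Since $A\eta\le c$, we have $|\zeta'|\le S/4$. So $S/4\le g_i'\le5S$, and $q_i=\lfloor g_i-\lambda\rfloor+1$ is the counter of $g_i$ that vanishes near $-\infty$. We show that $\|y_1-y_2\|_\infty\le\eta$.

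Let $|k|\le R$. Write $g_i(t)=G(0)+t+u_i(t)$, where $u_1=-P-\zeta$ and $u_2=-P+\frac a{1-a}\zeta$. On $[k-1,k]$ we have $|u_i|\le\frac15$, $|u_1'|\le\frac12$ and $|u_2'|\le2/M$. By (G3), $u_1(k)^+\le a\eta/100$ and $u_2(k)^+\le2aA\eta$.

If $u_i(k)<0$, the sample is regular. Otherwise there is a fold at the time $\tau\in(k-a,k]$ with $\tau+u_i(\tau)=k$. In both cases, for some $\xi_i\in[k-a,k]$,
\[
y_i[k]=\lambda+u_i(k)-\frac{u_i(k)^+}{a(1+u_i'(\xi_i))}.
\]
The last term is at most $\eta/50$ for $i=1$. For $i=2$, it differs from $u_2(k)^+/a$ by at most $8A\eta/M\le\eta/50$. Put $Z=\zeta(k)/(1-a)$. Then $u_2(k)-u_1(k)=Z$ and $u_2(k)/a=Z-P(k)/a$. Therefore
\[
\bigl|y_2[k]-y_1[k]-\min\{Z,P(k)/a\}\bigr|\le\eta/25 .
\]
By (G3), the minimum is at most $\eta/100$ in modulus if $|k|\le\ell L$. Otherwise it lies in $[-\eta/100,\,0.6\eta]$. Thus $|y_1[k]-y_2[k]|\le\eta$.

Now let $|k|>R$ and put $\theta=a\eta/4$. For $|t|\ge R-1$, the decay of $w$ gives $\zeta(t)\le CA\eta M^{-2}S(t)$. Since $\theta\ge\kappa_0\eta/(4M)$ and $g_1'\ge S/4$, it follows for large $M$ that
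\[
g_1(t)\le g_2(t)\le g_1(t+\theta),\qquad\text{hence}\qquad q_1(t)\le q_2(t)\le q_1(t+\theta).
\]
The signal $g_1$ has at most one fold in $(k-a,k+\theta]$. So
\[
0\le\frac1a\int_{k-a}^k(q_2-q_1)\le\frac\theta a=\frac\eta4 .
\]
Also $0\le g_2(k)-g_1(k)\le0.6\eta$. Again $|y_1[k]-y_2[k]|\le\eta$.

\emph{Step 3: Passing to finite energy.} For $0<\epsilon\le\omega/2$, the signals $g_i^\epsilon(t)=g_i(t)w(\epsilon t)$ lie in $\cP$ and differ by at least $A\eta$ at $t=0$. We claim that their counters satisfy $q_1^\epsilon-q_2^\epsilon\to q_1-q_2$ in $L^1(\R)$ as $\epsilon\to0$.

Choose $R_0>0$ so that $(-R_0,R_0)$ contains all the finitely many folds of $g_1$ and $g_2$. Both signals increase strictly to the same limit, so both counters end at the same value $\bar q$. For $t\le-R_0$ we have $|g_i^\epsilon|<\lambda$, and there are no folds. On $[-R_0,R_0]$ we have $g_i^\epsilon\to g_i$ in $C^1$ and $g_i'>0$, so the folding times converge.

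For $t\ge R_0$ we have $0<g_i^\epsilon\le g_i$. The next fold, if there is one, is therefore downward and occurs at the level $\bar q-\lambda<g_i(R_0)$. This requires $\epsilon t\ge x_0$ for a fixed $x_0>0$. In that range $g_i^\epsilon$ decreases to $0$ when $\epsilon$ is small. Indeed, $g_i'/g_i=O(t^{-2})$, while $-\epsilon w'(\epsilon t)/w(\epsilon t)$ is at least a fixed multiple of $1/t$.

So the remaining folds of both signals are the crossings of those levels $\bar q-\lambda,\ \bar q-1-\lambda,\dots$ that are positive. They occur at times of order $1/\epsilon$. There the slopes are of order $-\epsilon$, and $g_1^\epsilon-g_2^\epsilon=O(\epsilon^4)$. Corresponding folding times thus differ by $o(1)$, which proves the claim.

Since also $g_1^\epsilon-g_2^\epsilon\to g_1-g_2$ uniformly, the output differences converge uniformly to $y_1-y_2$. For small $\epsilon$ they are at most $2\eta$, and so $\Err\ge A\eta$. \qed

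\section{Conclusion}\label{sec:concl}

For the modulo encoder with hysteresis and transients, recovery at the noise level is possible for periods below a constant multiple of \eqref{eq:Tstar}, and impossible above another. For fixed $\kappa$ and $T\ge4\alpha$, this settles the dependence of the sampling rate on the amplitude, the noise and the hysteresis.

\subsection{Future Work}

\begin{enumerate}
\item Our constants are far from practical values, and we report no experiments. The constant $C_*$ depends on a lower bound for $\kappa$, so the limit $\kappa\to0$ is not resolved.
\item When the noise is below every fixed power of $\alpha\Omega$, the optimal period comes only from Theorem~\ref{th:all}. That result uses finite energy and all the samples, and it gives no efficient algorithm.
\item We have not treated encoders whose folding times depend on earlier transients, such as those of \cite{BJ1,BJ2}.
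\end{enumerate}

\end{document}
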